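# Weighing Massive Black Holes with LISA without a Model of the In-spiral Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts of the accuracy with which LISA measures the masses of a black hole binary rest on a model of the orbital phase. Here we show that two precessing spins make such a model unnecessary. For unequal masses, the signal uniquely determines both masses, the distance and the source direction, whatever law governs the decay of the orbit. We then derive the two-spin Fisher matrix for the moving detector in the post-Newtonian limit, with a controlled remainder. It gives explicit errors on the chirp and reduced mass, valid however many smooth phase terms are left free, and bounds on their distribution over source orientations.

## Introduction

Massive black hole binaries will be observed by the Laser Interferometer Space Antenna (LISA) at signal-to-noise ratios up to $\rho\sim10^3$. Vecchio [1] studied such observations by Monte-Carlo evaluation of the Fisher matrix, for simple precession and a post$^{1.5}$-Newtonian phase. He found errors $\Delta\mathcal M/\mathcal M\sim10^{-5}$ and $\Delta\mu/\mu\sim10^{-4}$ on the chirp and reduced mass, and noted that large, misaligned spins improve the measurement. Later studies added a second spin, higher harmonics and the merger [2–5].

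All these results assume that the rate of orbital decay is a known function of the source parameters. Gas torques and waveform errors violate this assumption and can bias the inferred parameters [6,7]. The usual remedy is to fit a few extra phase terms of prescribed shape.

Our aim is to remove the assumption. We treat the orbital phase as an unknown function and obtain three results.

- The masses, the distance and the direction remain uniquely determined (Theorem 1). This fails for non-precessing binaries and for the simple-precession model of [1].
- The two-spin Fisher matrix has an explicit form, up to a relative error of the order of the orbital velocity $v$ (Theorem 2).
- With a free phase, the fractional mass errors are of order $v^2/\rho$, with explicit coefficients. Each spin contributes an error inversely proportional to its component in the orbital plane, which is a quantitative form of the rule observed in [1].

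Weighing a binary by its conservative dynamics, and only then testing the radiation, is the method of pulsar timing [8]. Seto proposed using the periastron advance to weigh LISA binaries [9]. In our case the clocks are the two spins, and the orbit is circular.

The gain is in generality and robustness. Our free-phase errors are much larger than those obtained when the phase model can be trusted. All the results are analytical.

## The LISA telescope and the precessing signal

We set $G=c=1$ and use redshifted masses. Let
$$M=m_1+m_2,\quad X_i=m_i/M,\quad u_i=1/X_i,\quad \eta=X_1X_2,\quad X_{12}=X_1-X_2 .$$
The orbital phase is $\Phi(t)$, with $\omega=\dot\Phi$ and $v=(M\omega)^{1/3}$. Angular momenta are in units of $M^2$, so that $L=\eta/v$.

We assume that the orbit is quasi-circular and that the dissipative torque acts on the orbit along $\hat{\mathbf L}$. Its size is arbitrary. The orbit-averaged precession equations through second post-Newtonian order are [10,11]
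$$
\begin{aligned}
\hat{\mathbf L}'&=\mathbf W\times\hat{\mathbf L},\qquad \mathbf W=\sum_i(1+3nu_i)\mathbf S_i,\\
\mathbf S_1'&=\big[(1+3nu_1)L\hat{\mathbf L}+\mathbf S_2\big]\times\mathbf S_1,\qquad(1\leftrightarrow2).
\end{aligned}\tag{1}
$$
A prime denotes $d/d\tau$, with $d\tau=M\omega^2dt/2$. Here $n=1-\xi v$, and $\xi=\sum_iu_i\mathbf S_i\cdot\hat{\mathbf L}$ is conserved for every $\omega(t)$. The total spin and total angular momentum obey $\mathbf S'=-L\hat{\mathbf L}'$ and $\mathbf J'=L'\hat{\mathbf L}$.

Let $\mathbf e=\mathbf e_1+i\mathbf e_2$ describe an orthonormal basis of the orbital plane, transported without twist: $\mathbf e^*\cdot\mathbf e'=0$ [12]. The phase $\Phi$ is measured in this basis. Define
$$s_i=\mathbf S_i\cdot\hat{\mathbf L},\qquad z_i=\mathbf S_i\cdot\mathbf e=r_ie^{i\phi_i},\qquad W=\mathbf W\cdot\mathbf e,$$
and put $s=s_1+s_2$, $z=z_1+z_2$, $j=L+s$ and $\psi=\phi_2-\phi_1$. Equations (1) become
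$$
z_i'=i\big[(j+3nu_iL)z_i+3ns_i(u_1z_1+u_2z_2)\big],\qquad s_1'=3nu_2r_1r_2\sin\psi .\tag{2}
$$
In particular, $z'=ijW$.

Three features of the signal are relevant.

**(i) The motion of LISA measures the polarization without using the phase.** As in [1,13], we take the leading-order amplitude and the long-wavelength response. We regard the two outputs as one complex narrow-band signal in $\mathbb C^2$:
$$
\mathbf h(t)=\mathcal A\,\omega^{2/3}e^{-i(2\Phi+\varphi_D)}\,\mathsf R_t\big[(\mathbf e\mathbf e)^{\rm TT}\big],\qquad \mathcal A=\frac{4\mathcal M^{5/3}}{D}.\tag{3}
$$
Here $D$ is the luminosity distance, and TT is the transverse-traceless projection for the source direction $\hat{\mathbf N}$. The Doppler phase is $\varphi_D=2\omega\,\hat{\mathbf N}\cdot\mathbf x(t)$, where $\mathbf x$ is the position of LISA. The linear map $\mathsf R_t$ contracts a tensor with the two detector tensors and has a period of one year. Norms are those of the usual narrow-band approximation,
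$$\|\mathbf h\|^2=\int\frac{|\mathbf h|^2}{S_n(\omega/\pi)}\,dt .$$

**Lemma 1.** *Let $H\ne0$ and $\tilde H$ be constant complex symmetric trace-free tensors. Then $\mathsf R_t[H]$ vanishes only at isolated times. If $\mathsf R_t[\tilde H]$ and $\mathsf R_t[H]$ are linearly dependent throughout an interval, then $\tilde H$ is a multiple of $H$.*

*Proof.* Let $\zeta$ be the stereographic coordinate of the normal to the detector plane. The null vector
$$\mathbf k(\zeta)=\big(1-\zeta^2,\;i(1+\zeta^2),\;-2\zeta\big)$$
lies in that plane, and $\mathbf k(\zeta)^*\propto\mathbf k(-1/\zeta^*)$. The normal stays at $60^\circ$ from the ecliptic pole. Hence $\zeta$ runs along the circle $|\zeta|^2=1/3$, on which $-1/\zeta^*=-3\zeta$.

Up to an invertible linear map, the two outputs are therefore $P_H(\zeta)$ and $P_H(-3\zeta)$, where $P_H=H_{ab}k^ak^b$. This polynomial is non-zero, because the tensors $\mathbf k\mathbf k$ span all symmetric trace-free tensors. The first claim follows.

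Linear dependence means that the rational function $P_{\tilde H}/P_H$ is invariant under $\zeta\to-3\zeta$ on an arc, and hence everywhere. It then takes one value at infinitely many points, so it is constant. ∎

A non-zero transverse-traceless tensor annihilates no real vector except multiples of $\hat{\mathbf N}$. It therefore fixes $\pm\hat{\mathbf N}$.

The tensor $(\mathbf e\mathbf e)^{\rm TT}$ also encodes $\hat{\mathbf L}$. If $(\iota,\varphi)$ are the polar angles of $\hat{\mathbf L}$ about $\hat{\mathbf N}$, its two helicity components are, up to a common phase and a numerical factor,
$$
(1\pm\cos\iota)^2e^{\mp2i\varphi}.\tag{4}
$$

**(ii) The two spins precess at different rates.** At leading order in $v$, Eq. (2) gives $\dot\phi_i=a_i\omega^{5/3}$, with
$$
a_1=\tfrac12X_2(3+X_1)M^{2/3},\qquad a_2=\tfrac12X_1(3+X_2)M^{2/3}.\tag{5}
$$
Writing $q=m_2/m_1$ and $k_i=2X_i(1+X_i)/(3+X_i)>0$, we have
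$$
d\ln a_1=\tfrac23\,d\ln M+k_1\,d\ln q,\qquad d\ln a_2=\tfrac23\,d\ln M-k_2\,d\ln q .\tag{6}
$$
Thus $a_1/a_2$ increases strictly with $q$, and the pair $(a_1,a_2)$ determines both masses.

**(iii) Each spin produces a sideband.** Such two-frequency motion is known for small or nearly aligned spins [14]. The expansion of the waveform in the opening angle of the precession cone is used in [15]. We need a version that holds for general spins and can be differentiated with respect to the parameters.

Let $\mathbf E=\mathbf E_1+i\mathbf E_2$ be a twist-free basis normal to $\hat{\mathbf J}$, and put $\cos\beta=j/J$. Rotating $\hat{\mathbf J}$ into $\hat{\mathbf L}$ gives exactly
$$
\mathbf e=e^{-i\gamma}\left[\frac{1+\cos\beta}{2}\,\mathbf E+\kappa\hat{\mathbf J}-\frac{\kappa^2\,\mathbf E^*}{2(1+\cos\beta)}\right],\qquad \kappa=\frac{e^{i\gamma}z}{J}.\tag{7}
$$
From $\mathbf J'=L'\hat{\mathbf L}$ we find $\mathbf E'=(L'/J)\kappa\hat{\mathbf J}$. The no-twist condition gives $\gamma'={\rm Im}(\kappa^*\kappa')/(1+\cos\beta)$. Using $z'=ijW$, this becomes
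$$
\gamma'=\frac{{\rm Re}(z^*W)}{J+j}.\tag{8}
$$

We define the *post-Newtonian limit* on a fixed interval $0\le t\le T$ by
$$\omega=\epsilon^{-5}\hat\omega(t),\qquad M=\epsilon^8\hat M,\qquad\epsilon\to0 .$$
The mass ratio, dimensionless spins, angles, Doppler phase and shape of the noise weight are held fixed. Then $v\sim\epsilon$. These are the scalings of a relativistic in-spiral, but $\hat\omega$ may be any smooth, positive, increasing function. Let
$$\Theta_k(t)=\int_0^t\omega^{(5+k)/3}\,dt .$$

**Lemma 2.** *Suppose $m_1\ne m_2$ and $r_1,r_2>0$. For small $\epsilon$, the masses and spins can be parametrized by two phases $\alpha_i^0$ and six constants $\lambda=(\hat M,q,\bar s_1,\bar s_2,\bar r_1,\bar r_2)$, with $\bar s_i=s_i+O(\epsilon)$ and $\bar r_i=r_i+O(\epsilon)$, such that*
$$
\begin{aligned}
\kappa&=\beta_1e^{i\alpha_1}+\beta_2e^{i\alpha_2}+\epsilon^2[\text{periodic}],\qquad\beta_i=\bar r_iv/\eta,\\
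\alpha_i&=\alpha_i^0+a_i\Theta_0+b_i\Theta_1+c_i\Theta_2+[\text{slow}],\\
\gamma&=\text{const}+g_2\Theta_2+g_3\Theta_3+\epsilon[\text{slow}]+\epsilon^2[\text{periodic}].
\end{aligned}\tag{9}
$$
*Here "slow" denotes a function of $(t,\lambda)$ that is bounded, with its derivatives, uniformly in $\epsilon$. "Periodic" denotes such a function that also depends periodically on $\alpha_1,\alpha_2$. The equalities, and their first parameter derivatives, hold up to any prescribed power of $\epsilon$.*

*The coefficients $a_i,b_i,c_i,g_k$ depend only on the masses, $\bar s_i$ and $\bar r_i$. The terms in $\Theta_0,\Theta_1,\Theta_2,\Theta_3$ scale as $\epsilon^{-3},\epsilon^{-2},\epsilon^{-1},1$. After these scalings are removed, the map $\lambda\mapsto(a_i,b_i,c_i)_{i=1,2}$ has non-zero Jacobian.*

*Proof.* Since $\xi$ and $|\mathbf S_i|$ are constant, Eq. (2) reduces to a system for $s_1$ and one fast angle, with $\psi'=3X_{12}/v+O(1)$. The angles $\phi_i$ and $\gamma$ follow by quadrature.

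We use the one-frequency averaging theorem [16]. Consider a smooth system $\dot x=\epsilon f(x,\psi,\epsilon)$, $\dot\psi=\nu(x)+\epsilon g(x,\psi,\epsilon)$, periodic in $\psi$, with $\nu\ne0$. For every $N$, there is a smooth change of variables, $O(\epsilon)$-close to the identity, that removes the angle from the right-hand sides up to a smooth remainder $O(\epsilon^N)$.

We apply this in the time $\tau/\epsilon$, including $t$ among the slow variables. Call the new variables $(\bar s_1,\bar\psi)$, choosing $\bar s_i$ to be the mean of $s_i$ over $\bar\psi$, and put $\bar r_i^2=|\mathbf S_i|^2-\bar s_i^2$. With $y=v/X_{12}$, integration of the oscillating terms gives, to first order,
$$
\begin{aligned}
s_1-\bar s_1&=-y\,u_2r_1r_2\cos\bar\psi,\\
r_1-\bar r_1&=y\,u_2s_1r_2\cos\bar\psi,\qquad r_2-\bar r_2=-y\,u_1s_2r_1\cos\bar\psi,\\
\psi-\bar\psi&=y\left(u_1s_2\frac{r_1}{r_2}-u_2s_1\frac{r_2}{r_1}\right)\sin\bar\psi .
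\end{aligned}\tag{10}
$$

To control the drift of $\bar s_1$, we use a combination familiar from precession averaging [17]. Since $\mathbf S'=-L\hat{\mathbf L}'$,
$$\frac{d}{dt}\left(s+\frac{v|\mathbf S|^2}{2\eta}\right)=\frac{\dot v\,|\mathbf S|^2}{2\eta}.$$
Average this identity over $\bar\psi$. The mean of $|\mathbf S|^2$ is a function of $\bar s_1$ plus $O(\epsilon)$, so the terms in $\dot v$ cancel at order $\epsilon$. Also $\bar s_1+\bar s_2=(1-u_1/u_2)\bar s_1+\xi/u_2$, with $u_1\ne u_2$. Hence $d\bar s_1/dt=\epsilon^2[\text{slow}]$.

The range of $\tau$ is $O(\epsilon^{-2})$, so replacing $\bar s_i$ by their initial values changes the phases only by a slow term. The linearized averaged system is triangular, and its solutions grow at most as a fixed power of $1/\epsilon$. Taking $N$ large therefore controls the remainders and their parameter derivatives.

Next, Eq. (2) gives
$$\phi_1'=j+3nu_1(L+s_1)+3nu_2s_1\frac{r_2}{r_1}\cos\psi .$$
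By (10), the mean of the last term is $-\tfrac32y\,u_2(u_2\bar r_2^2+2u_1\bar s_1\bar s_2)+O(v^2)$. By (8), the mean of $\gamma'$ is $vG+O(v^2)$, where
$$G=\frac1{2\eta}\sum_i(1+3u_i)\bar r_i^2 .$$
The mean rates are power series in $v$, with corrections $O(v')=O(\epsilon^3)$ from the evolution of $v$. The oscillating parts of $\phi_i$ and $\gamma$ are $O(\epsilon)$ and $O(\epsilon^2)$, respectively.

Let $\alpha_i$ be the secular part of $\phi_i+\gamma$. Then (9) follows, with
$$\alpha_i'=\frac{\eta(1+3u_i)}{v}+B_i+C_iv+O(\epsilon^2),$$
$$
\begin{aligned}
B_1&=4\bar s_1-2\bar s_2,& C_1&=G-\frac{3u_2^2\bar r_2^2}{2X_{12}}+\dots,\\
B_2&=4\bar s_2-2\bar s_1,& C_2&=G+\frac{3u_1^2\bar r_1^2}{2X_{12}}+\dots
\end{aligned}\tag{11}
$$
The omitted terms depend only on $q$ and the $\bar s_i$. The coefficients in (9) are $b_i=MB_i/2$ and $c_i=M^{4/3}C_i/2$.

The Jacobian is block triangular. Its mass block is invertible by (6), and the other two blocks have determinants
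$$\det\frac{\partial(B_1,B_2)}{\partial(\bar s_1,\bar s_2)}=12,\qquad \det\frac{\partial(C_1,C_2)}{\partial(\bar r_1^2,\bar r_2^2)}=\frac3{\eta^3}+\frac9{4\eta^2X_{12}^2}>0 .$$
∎

## Surveys of massive black holes with unknown phasing

The studies [1–5] evaluate the errors numerically, source by source. The closest analytical work is that of O'Shaughnessy, Nepal and Lundgren [18], who write the Fisher matrix as a sum over precession harmonics. They treat one spin at finite cone angle, for a source overhead an idealized network. They take the orthogonality of the harmonics as an ansatz, assume the relativistic phase, and leave the second spin open. We adopt their idea of independent harmonics and prove it, in the post-Newtonian limit, for two spins and the moving LISA.

We first ask whether the masses are determined at all. The answer requires no expansion of Eqs. (1) and (3).

**Theorem 1.** *Consider two sources obeying (1) and (3) for $t<t_0$. Their frequencies are arbitrary increasing $C^1$ functions that tend to zero as $t\to-\infty$. Suppose that the first source satisfies the following conditions:*

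- *$m_1\neq m_2$;*
- *$r_1$ and $r_2$ are bounded away from zero at early times;*
- *$\int_{-\infty}\omega^{5/3}dt=\infty$, so that it has precessed infinitely often;*
- *$\hat{\mathbf L}$ does not tend to $\pm\hat{\mathbf N}$.*

*If the two signals coincide, the sources have the same masses, the same distance and the same $\omega(t)$. They also have the same $\hat{\mathbf N}$, up to a sign if it is an ecliptic pole. If both frequencies are real-analytic, agreement on any time interval is enough.*

*Proof.* Quantities of the second source carry a tilde.

*The axis.* We have $|d\hat{\mathbf J}|\le|\mathbf S|\,|dL|/J^2$, which is integrable as $L\to\infty$. Hence $\hat{\mathbf J}$ and $\hat{\mathbf L}$ have a common limit at early times. Up to a phase, $(\mathbf e\mathbf e)^{\rm TT}$ tends to a non-zero tensor $H$, and likewise for the second source.

Shift $t$ back by a whole number of years and let that number grow. In the limit, $\mathsf R_t[H]$ and $\mathsf R_t[\tilde H]$ are linearly dependent for all $t$. Lemma 1 gives $\tilde H\propto H$, so the two directions agree up to sign.

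*The orbit.* On transverse-traceless tensors, $\det\mathsf R_t$ is proportional to $\cos^8(\vartheta/2)-\sin^8(\vartheta/2)$, where $\vartheta$ is the angle between $\hat{\mathbf N}$ and the detector normal. It vanishes only at isolated times. The tensor $\mathcal A\omega^{2/3}e^{-i(2\Phi+\varphi_D)}(\mathbf e\mathbf e)^{\rm TT}$ is therefore the same for both sources.

By (4), the square roots of the moduli of its helicity components have a sum that fixes $\mathcal A\omega^{2/3}$. Hence $\tilde\omega=K\omega$ for a constant $K$.

The ratio of the two components fixes $\tan^4(\iota/2)e^{4i\varphi}$. At early times the two vectors $\hat{\mathbf L}$ thus differ by a fixed rotation about $\hat{\mathbf N}$ through a multiple of $\pi/2$. Such a rotation can be compensated by a constant shift of $\Phi$. We may therefore take $\hat{\mathbf L}$ and $\mathbf e$ to be the same for both sources.

Comparing phases now gives
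$$2(1-K)\Phi=\tilde\varphi_D-\varphi_D+\text{const}.$$
At early times the Doppler phases tend to zero, while $\Phi$ is unbounded. Hence $K=1$, $\tilde{\mathcal A}=\mathcal A$ and $\tilde\varphi_D=\varphi_D$. The last equality excludes the antipodal direction unless $\hat{\mathbf N}\cdot\mathbf x\equiv0$.

*The masses.* The quantity $(\hat{\mathbf L}\times d\hat{\mathbf L}/dt)\cdot\mathbf e=M\omega^2W/2$ is common to the two sources. Use $\Theta_0$ as the independent variable. Equation (2) gives
$$\frac{dz_i}{d\Theta_0}=ia_iz_i+O(v).$$
Translate $\Theta_0$ along a sequence tending to $-\infty$. On a subsequence, the bounded functions $z_i$ and $\tilde z_i$ converge locally uniformly to pure exponentials. Thus, for all real $x$,
$$M\sum_i(1+3u_i)Z_ie^{ia_ix}=\tilde M\sum_i(1+3\tilde u_i)\tilde Z_ie^{i\tilde a_ix},\qquad Z_1Z_2\ne0 .$$
The left side contains two distinct frequencies. Therefore $\{\tilde a_1,\tilde a_2\}=\{a_1,a_2\}$. The masses follow from (6), and then $D$ follows from $\mathcal A$.

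Finally, analytic frequencies give analytic signals, which proves the last assertion. ∎

Without precession, the masses enter (3) only through $\mathcal A$, and a free phase leaves no information about them.

The simple-precession model of [1] is also insufficient. With one spin and spin-orbit coupling only, put $\mathbf Y=(2+3q/2)M\mathbf S_1$. Then
$$d\hat{\mathbf L}/dt=\omega^2\,\mathbf Y\times\hat{\mathbf L},\qquad d\mathbf Y/dt=a_1\omega^{5/3}\,\hat{\mathbf L}\times\mathbf Y .$$
The masses enter only through $a_1$. A one-parameter family of masses, with suitably adjusted spin and distance, therefore gives exactly the same signal.

We now turn to the errors. We allow phase variations $\Phi\to\Phi+f$, with $f$ in a fixed finite-dimensional space $\mathcal V$ of smooth functions on $[0,T]$. This space contains $1,\Theta_2,\Theta_3$ and is otherwise arbitrary. The other parameters are $\lambda$, $\alpha_i^0$, $\hat{\mathbf N}$, the initial $\hat{\mathbf J}$, and $\ln\mathcal A$.

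Let $\theta$ be the angle between $\hat{\mathbf J}$ and $\hat{\mathbf N}$, and choose $\mathbf E_1$ in their plane. Using the initial frame, define
$$
\begin{aligned}
\mathbf U&=\mathsf R_t[(\mathbf E\mathbf E)^{\rm TT}]=\tfrac12(1+\cos^2\theta)\,\mathbf F_++i\cos\theta\,\mathbf F_\times,\\
\mathbf V&=\mathsf R_t[(\mathbf E\hat{\mathbf J}+\hat{\mathbf J}\mathbf E)^{\rm TT}]=-\sin\theta\,(\cos\theta\,\mathbf F_++i\mathbf F_\times).
\end{aligned}\tag{12}
$$
The real vectors $\mathbf F_+(t)$ and $\mathbf F_\times(t)$ contain the antenna patterns of the two outputs. Put $w=\mathcal A^2\omega^{4/3}/S_n$, so that $\rho^2=\int w|\mathbf U|^2dt$ at leading order.

**Theorem 2.** *Suppose $m_1\ne m_2$, $\bar r_1\bar r_2\ne0$ and $\sin\theta\ne0$. In the post-Newtonian limit, the Fisher form satisfies*
$$\|\delta\mathbf h\|^2=\big(1+O(\epsilon)\big)\,(\Gamma_0+\Gamma_1+\Gamma_2)$$
*uniformly over all parameter variations. Here*
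$$
\begin{aligned}
\Gamma_0&=\int w\,\big|\delta\mathbf U+(\delta\ln\mathcal A-i\,\delta\varphi_D-iF)\,\mathbf U\big|^2dt,\\
\Gamma_i&=\int w\,\beta_i^2|\mathbf V|^2A_i^2\,dt,\qquad i=1,2,
\end{aligned}\tag{13}
$$
*with*
$$F=2(f+\Theta_2\,\delta g_2+\Theta_3\,\delta g_3),\qquad A_i=\delta\alpha_i^0+\Theta_0\,\delta a_i+\Theta_1\,\delta b_i+\Theta_2\,\delta c_i .$$
*The variations $\delta\mathbf U$ and $\delta\varphi_D$ are those induced by $\delta\hat{\mathbf N}$ and $\delta\hat{\mathbf J}$. The sum $\Gamma_0+\Gamma_1+\Gamma_2$ is positive definite.*

*Proof.* Since $\Theta_2,\Theta_3\in\mathcal V$, we may use $F\in\mathcal V$ in place of $f$ as an independent variable. Define the sizes
$$x_0=|\delta\hat{\mathbf N}|+|\delta\hat{\mathbf J}|+|\delta\ln\mathcal A|+\sup|F|,\qquad x=\sup|A_1|+\sup|A_2| .$$

*Positivity.* Suppose $\Gamma_0=0$, and write $H=(\mathbf E\mathbf E)^{\rm TT}$. Lemma 1 gives $\delta H\propto H$. Varying $H\cdot\hat{\mathbf N}=0$ then gives $H\cdot\delta\hat{\mathbf N}=0$, so $\delta\hat{\mathbf N}=0$.

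The ratio of the components (4), applied to $\hat{\mathbf J}$, is locally one-to-one for $\sin\theta\ne0$. Hence $\delta\hat{\mathbf J}=0$. It follows that $\delta\ln\mathcal A=0$ and $F=0$. In finite dimensions this implies $\Gamma_0\asymp\rho^2x_0^2$, where $\asymp$ denotes bounds in both directions with constants independent of $\epsilon$.

By Lemma 1, $\mathbf V\ne0$ except at isolated times. Since $\beta_i\asymp\epsilon$, we obtain $\Gamma_1+\Gamma_2\asymp\rho^2\epsilon^2x^2$.

The functions $1,\Theta_0,\Theta_1,\Theta_2$ are linearly independent, because $\omega$ is not constant. The Jacobian in Lemma 2 is non-zero, and the weakest of the three scalings is $\epsilon^{-1}$. Therefore
$$
\delta\alpha_i^0=O(x),\qquad\delta\lambda=O(\epsilon x),\qquad f=O(x_0+x).\tag{14}
$$

*Remainders.* Insert (7) and (9) in (3). We estimate the terms of $\delta\mathbf h$ relative to the amplitude $\mathcal A\omega^{2/3}$.

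By (14), the variations of the $\beta_i$, of the slow remainders and of all second-order periodic terms contribute $O(\epsilon^2x)$.

The function $f$ changes $\omega$ by a relative amount $O(\epsilon^5f)$. Applying Lemma 2 with $f$ as an additional parameter, its indirect effect through the amplitude and the precession is $O(\epsilon^3f)$. The carrier variations acting on the sidebands contribute $O(\epsilon x_0)$.

It remains to estimate the drift of the frame $(\mathbf E,\hat{\mathbf J})$. Its rotation rate is linear in $(\dot L/J)\kappa=O(\epsilon)$. The variation of this rate consists of terms of size $\beta_iA_i$ oscillating as $e^{\pm i\alpha_i}$, and a remainder $O(\epsilon^2x+\epsilon^3x_0)$. Since $\dot\alpha_i\asymp\epsilon^{-3}$, one integration by parts makes the oscillating contribution $O(\epsilon^4x)$.

Collecting terms, with $\Psi=2\Phi+\varphi_D+2\gamma$,
$$
\frac{e^{i\Psi}\,\delta\mathbf h}{\mathcal A\omega^{2/3}}=\delta\mathbf U+(\delta\ln\mathcal A-i\,\delta\varphi_D-iF)\mathbf U+i\sum_i\beta_iA_ie^{i\alpha_i}\mathbf V+O(\epsilon x_0+\epsilon^2x).
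$$
The remainder is smaller than $x_0+\epsilon x$ by a factor $O(\epsilon)$.

*Cross terms.* These oscillate with the phases $\alpha_1$, $\alpha_2$ and $\alpha_1-\alpha_2$. All three have derivatives of order $\epsilon^{-3}$, because $a_1\ne a_2$. Integration by parts shows that the cross terms are $O(\epsilon^3)$ relative to $\Gamma_0+\Gamma_1+\Gamma_2$. ∎

The estimate is relative and holds for every variation. It therefore survives inversion, marginalization and any linear constraint. In particular, Eq. (13) also gives the two-spin Fisher matrix of any phase model whose parameter derivatives lie in $\mathcal V$, by substituting those derivatives for $f$.

When the phase is free, the three blocks involve disjoint sets of variables. The fractional errors on $a_1$ and $a_2$ are then uncorrelated at leading order, with standard deviations $\sigma_i$ given by
$$
\sigma_i^{-2}=a_i^2\min_{p_0,p_1,p_2}\int w\,\beta_i^2|\mathbf V|^2\,\big(\Theta_0-p_0-p_1\Theta_1-p_2\Theta_2\big)^2dt .\tag{15}
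$$
Inverting (6), and using $d\ln\eta=X_{12}\,d\ln q$, gives the mass errors.

**Corollary.** *Let $M_p=\eta^pM$, so that $M_{3/5}=\mathcal M$ and $M_1=\mu$. With all other parameters and the phase unknown,*
$$
\frac{\Delta M_p}{M_p}=\frac{\Big[\big(\tfrac32k_2+pX_{12}\big)^2\sigma_1^2+\big(\tfrac32k_1-pX_{12}\big)^2\sigma_2^2\Big]^{1/2}}{k_1+k_2}\,\big(1+O(\epsilon)\big).\tag{16}
$$
*The leading term is of order $\epsilon^2/\rho$ and does not depend on $\mathcal V$. Any further knowledge of the phase can only reduce the error.*

Several consequences follow.

*Dependence on the spins.* For a given frequency track, masses and orientation, Eq. (15) gives $\sigma_i\propto1/\bar r_i$. The error therefore falls in inverse proportion to the spin times the sine of its misalignment angle.

*The other parameters.* Equation (13) gives $\Delta\bar s_i=O(\epsilon/\rho)$ and $\Delta\bar r_i=O(1/\rho)$. The errors on $\hat{\mathbf N}$ and $\ln\mathcal A$ are $O(1/\rho)$ and follow from $\Gamma_0$. Since the chirp mass is known more accurately than $\mathcal A$, we have $\Delta D/D=\Delta\ln\mathcal A$ at leading order. The binary thus remains a standard siren.

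*The torque.* The ratio of the total torque to its quadrupole-formula value is $5\dot\omega/(96\mathcal M^{5/3}\omega^{11/3})$. By (14), the fractional error on $\dot\omega$ is $O(\epsilon^4/\rho)$. The torque is therefore measured at each frequency with fractional error $\tfrac53\Delta\mathcal M/\mathcal M$. This includes its overall normalization, which the leading-order chirp cannot separate from $\mathcal M$.

*Distribution over orientations.* The spread found by random sampling in [1] can be bounded analytically for the errors (16). From (12), at every time and for every sky position and polarization angle,
$$\frac{\sin^22\theta}{(1+\cos^2\theta)^2}\,|\mathbf U|^2\le|\mathbf V|^2\le\tan^2\theta\,|\mathbf U|^2 .$$
Let $\Delta$ be the leading term of (16). Let $\Delta_0$ be the value obtained by replacing $|\mathbf V|^2$ with $|\mathbf U|^2$ in (15). It depends on the geometry only through the rate at which $\rho^2$ accumulates. Then
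$$
|\cot\theta|\le\frac{\Delta}{\Delta_0}\le\frac{1+\cos^2\theta}{|\sin2\theta|}.\tag{17}
$$
For isotropic orientations, $\cos\theta$ is uniformly distributed. Solving (17) for $\cos^2\theta$ gives, for $K\ge\sqrt2$,
$$
\left[\frac{4K^2-2}{4K^2+1}-\frac{2}{\sqrt{4K^2+1}}\right]^{1/2}\le{\rm Prob}(\Delta\le K\Delta_0)\le\frac{K}{\sqrt{K^2+1}} .\tag{18}
$$
At least 58% of the sources have $\Delta\le2\Delta_0$, and at least 87% have $\Delta\le5\Delta_0$.

*An explicit case.* Equation (15) can be evaluated in closed form for an idealized source. Take the Newtonian chirp $\dot v=32\eta v^9/(5M)$ on $0<v\le v_*$, noise $S_n\propto f^{-4}$, and constant antenna patterns. Then $d\rho^2\propto v^7dv$, and, up to an additive constant,
$$a_i\Theta_0=-\frac{5(1+3u_i)}{192\,v^3}.$$
The minimization is a fit of $v^{-3}$ by $v^{-2}$, $v^{-1}$ and $1$, with weight $v^9dv$. Cauchy's determinant formula gives
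$$\min\int_0^1\big(x^{-3}-p_2x^{-2}-p_1x^{-1}-p_0\big)^2x^9dx=\frac14\left(\frac15\cdot\frac26\cdot\frac37\right)^2=\frac1{4900}.$$
Writing $\chi_{i\perp}=\bar r_i/X_i^2$ for the dimensionless in-plane spin, we obtain
$$
\sigma_1=\frac{672\sqrt2\;v_*^2}{\rho\,\chi_{1\perp}\,(3+4m_1/m_2)}\,\frac{|\mathbf U|}{|\mathbf V|},\qquad(1\leftrightarrow2).\tag{19}
$$
For $q=1/2$, $\chi_{i\perp}=0.6$, $v_*=0.3$, $\rho=10^3$ and $|\mathbf V|=|\mathbf U|$, Eq. (16) gives $\Delta\mathcal M/\mathcal M\simeq2.5\%$ and $\Delta\mu/\mu\simeq2.2\%$. These figures are only indicative, since this $v_*$ is not very small.

*One spin.* The single-spin binaries of [1] are covered if the chirp mass is regarded as known. For $\mathbf S_2=0$, the quantities $s_1$ and $r_1$ are constant and $\alpha_1'=(1+3nu_1)J$. Equation (9) then holds by direct expansion, for every mass ratio.

At fixed $\mathcal M$, Eq. (6) gives
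$$\frac{d\ln a_1}{d\ln q}=k_1-\frac25X_{12}=\frac{6(1+X_1^2)}{5(3+X_1)}>0 .$$
The map $(q,s_1,r_1^2)\mapsto(a_1,b_1,c_1)$ is triangular and invertible, so the proof of Theorem 2 applies with one sideband. At leading order,
$$
\Delta\ln q=\frac{5(3+X_1)}{6(1+X_1^2)}\,\sigma_1,\qquad\frac{\Delta\mu}{\mu}=\frac25|X_{12}|\,\Delta\ln q .\tag{20}
$$
For equal masses, $\Delta\ln q=7\sigma_1/3$. This is finite even though $\eta$ is stationary there.

The scope of these results is set by Eqs. (1) and (3). We have omitted eccentricity, higher harmonics, higher-order precession terms and torques that tilt the orbit. We have also omitted the ring-down, which gives independent information on the masses [19].

Theorem 1 is exact within this model. Theorem 2 is asymptotic and, as in [1], concerns the Fisher approximation. Its remainder depends on $\mathcal V$ and is not uniform near equal masses, aligned spins or $\sin\theta=0$. It also excludes phase perturbations that vary as fast as the precession. Determining its accuracy for a particular source near merger would require a numerical calculation, which we have not carried out.
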